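\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Nil}{\mathrm{Nil}_3}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\pf}{\par\noindent\textbf{Proof.~}}

\begin{document}

\title[Total curvature and area growth in $\E(\kappa,\tau)$]{Total curvature and area growth for constant mean curvature surfaces in $\E(\kappa,\tau)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma$ be a complete surface of constant mean curvature $H$ in the homogeneous space $\E(\kappa,\tau)$. When $4H^2+\kappa<0$, we show that $\Sigma$ has finite total curvature if and only if it has finite topology and quadratic area growth. It is then proper, has finite index, and satisfies a formula of Jorge--Meeks type. As a consequence, the ideal Scherk graphs are the only complete graphs of finite total curvature, as predicted by Manzano.

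We also prove the conjecture of Manzano and Nelli that every entire minimal graph in Heisenberg space has cubic intrinsic area growth, and we compute the leading coefficient.
\end{abstract}

\maketitle

\section{Introduction}

Let $\E(\kappa,\tau)$, $\kappa\neq4\tau^2$, be the simply connected homogeneous $3$-manifold which fibers, with bundle curvature $\tau$, over the simply connected surface of curvature $\kappa$. This family contains $\HH^2\times\R$, $\widetilde{\mathrm{SL}}_2(\R)$ and the Heisenberg space $\Nil(\tau)=\E(0,\tau)$. We write $\Pi$ for the fibration and $\xi$ for the unit vertical Killing field.

Throughout, an \emph{$H$-surface} $\Sigma$ is a connected, oriented, complete, non-compact immersed surface without boundary, with constant mean curvature $H$. We denote by $N$ its unit normal, by $\nu=\langle N,\xi\rangle$ its angle function, by $K$ its Gaussian curvature, by $\mu$ its area measure, and by $V(r)$ the area of the intrinsic ball $B(r)$ about a fixed point. We set
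\[
\lambda=-(4H^2+\kappa).
\]

Our subject is the relation between the growth of $V$, the total curvature and the shape of $\Sigma$, when $\lambda\ge0$. Two problems are left open in the recent paper of J.M.~Manzano \cite{Ma26}. \emph{When $\lambda>0$, are the ideal Scherk graphs the only complete graphs with finite total curvature? Does every entire minimal graph in $\Nil(\tau)$ have exactly cubic intrinsic area growth?} The second one is a conjecture of Manzano and B.~Nelli \cite{MN}. We answer both in the affirmative.\medskip

\textbf{Definitions.} A \emph{graph} is a section of $\Pi$ over a domain $\Omega$, oriented so that $\nu>0$. It is \emph{entire} if $\Omega$ is the whole base. A \emph{vertical cylinder} is the preimage of a curve. When $\lambda>0$, an \emph{ideal Scherk graph} is a graph with mean curvature $H$ over an ideal polygon with $2n$ sides. The sides have geodesic curvature alternately $2H$ and $-2H$ for the inner normal, and the graph tends to $+\infty$ and $-\infty$ along them, respectively. Such graphs are constructed in \cite{CR,FM,Me}.\medskip

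The first answer comes from a theorem which holds for all immersed surfaces.

\begin{thm}\label{T1}
Let $\Sigma$ be an $H$-surface in $\E(\kappa,\tau)$, with $\lambda>0$. The following conditions are equivalent.
\begin{itemize}
\item[(i)] The negative part of $K$ is integrable.
\item[(ii)] $\Sigma$ has finite topology, and $\liminf_{r\to\infty}V(r)/r^2<\infty$.
\item[(iii)] The function $\nu^2+|\nabla\nu|^2$ is integrable.
\end{itemize}
When they hold,
\begin{itemize}
\item[(A)] $\Sigma$ is conformally a closed surface of genus $\mathfrak g$ minus $k$ points. Its second fundamental form is bounded, and $\nu$, $\nabla\nu$ and $K$ decay exponentially with the intrinsic distance.
\item[(B)] There are integers $m_1,\dots,m_k\ge1$, one for each end, such that
\[
\int_\Sigma K\,d\mu=2\pi\Big(2-2\mathfrak g-k-\sum_j m_j\Big),\qquad
\lim_{r\to\infty}\frac{V(r)}{\pi r^2}=\sum_j m_j.
\]
\item[(C)] The immersion is proper and has finite Morse index.
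\end{itemize}
\end{thm}

\begin{thm}\label{T2}
Let $\Sigma$ be an $H$-surface with $\lambda>0$, which is a graph over a domain $\Omega$ of area $|\Omega|\le\infty$. Then
\[
\lim_{r\to\infty}\frac{V(r)}{r^2}=\pi+\frac\lambda2\,|\Omega|.
\]
Moreover, $\Sigma$ has finite total curvature if and only if $|\Omega|<\infty$, if and only if $\Sigma$ is an ideal Scherk graph. If it has $2n$ sides, then $\int_\Sigma K\,d\mu=-\lambda|\Omega|=2\pi(1-n)$.
\end{thm}

This settles the case which remained in the classification of stable $H$-surfaces with quadratic area growth \cite[Corollary~1.2]{Ma26}.

\begin{cor}
When $\lambda>0$, a (strongly) stable $H$-surface with $V(r)=O(r^2)$ is a vertical cylinder or an ideal Scherk graph.
\end{cor}

\pf Quadratic growth implies parabolicity. By \cite[Corollary~2]{MR}, which rests on \cite{MPR}, a parabolic stable $H$-surface is a vertical cylinder or a graph. Apply Theorem~\ref{T2}.\qed\medskip

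We turn to the case $\lambda=0$. The perimeter of a segment is understood to be twice its length.

\begin{thm}\label{T3}
Let $\Sigma$ be an entire minimal graph in $\Nil(\tau)$, $\tau>0$. The closure of $\{d\Pi(N_x):x\in\Sigma\}\subset\R^2$ is convex, and its perimeter $p$ lies in $(0,2\pi]$. For any choice of the center of the balls,
\begin{itemize}
\item[(A)] $V(r)\le\pi r^2+\frac{\tau p}{3}\,r^3$ for all $r>0$;
\item[(B)] $\displaystyle\lim_{r\to\infty}\frac{V(r)}{r^3}=\frac{\tau p}{3}$ \ and \ $\displaystyle\lim_{r\to\infty}\frac1r\int_{B(r)}|K|\,d\mu=2\tau p$.
\end{itemize}
\end{thm}

\textbf{Remarks.}
\begin{enumerate}
\item An entire graph with $\lambda=0$ in any $\E(\kappa,\tau)$ is isometric to an entire minimal graph in $\Nil(\sqrt{H^2+\tau^2})$, by \cite{Da} and \cite[Theorem~1]{MR}. Hence all these graphs have cubic area growth, among them the entire graphs with $H=\frac12$ in $\HH^2\times\R$.
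\item The graphs $z=0$ and $z=\tau xy$ have $p=2\pi$ and $p=4$.
\item Except for graphs, we do not describe the asymptotic boundary of the surfaces in Theorem~\ref{T1}.
\end{enumerate}\medskip

\textbf{Some background.}\smallskip

\noindent\textbf{1.} For minimal surfaces in $\HH^2\times\R$, the theory of finite total curvature is due to L.~Hauswirth and H.~Rosenberg \cite{HR}. See \cite{HNST,HMR} for properness and the asymptotic boundary, and \cite{BS} for the index. In that case $K\le0$, and the horizontal projection is harmonic. Neither property holds in general for other values of $H$ and $\tau$. The quadratic growth of ideal Scherk graphs was proved in \cite{MN}.\smallskip

\noindent\textbf{2.} For entire minimal graphs in $\Nil(\tau)$, the bound $V(r)=O(r^3)$ is in \cite{MN}, and the inequality $K<0$ is in \cite{Ma19}. The best previous lower bound is that the growth is faster than quadratic \cite{Ma26}. Like these papers, we use the duality of Calabi and Lee \cite{Le} and the estimates of Cheng and Yau \cite{CY}. The shape of the Gauss image of the dual surface is known from \cite{Tr,CT}.\smallskip

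\noindent\textbf{3.} Our starting point is the work of P.~B\'erard and Ph.~Castillon \cite{BC}, which develops a method of A.~Pogorelov \cite{Po} and of T.~Colding and W.~Minicozzi \cite{CM}. They test a non-negative operator $\Delta+aK+W$, $a>0$, on functions of the distance, and use Fiala's inequality to replace the curvature term by area terms. We show that when $\lambda>0$ \emph{every} $H$-surface, stable or not, carries two such operators, one with $a>0$ and one with $a<0$ (Lemma~\ref{Lop}). Their theorem applies to the first. For the second, we run their argument with the distance to a far away curve, measured inwards (Proposition~\ref{Pneg}). The use of inner parallels goes back to Fiala's proof of the isoperimetric inequality \cite{Fi}.\medskip

Section~\ref{S2} contains the preliminary material. Theorem~\ref{T1} is proved in Section~\ref{S3}, and Theorems~\ref{T2} and~\ref{T3} in Section~\ref{S4}.

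\section{Notations and preliminary results}\label{S2}

\subsection{Notations}

\noindent\textbf{1.} We write $g$ for the induced metric, $r$ for the distance to the base point, and $\Delta=-\dv\nabla$. The letters $c,C$ stand for positive constants which may change from line to line.\smallskip

\noindent\textbf{2.} Let $S$ be the shape operator, $J$ the rotation by $\pi/2$, and $T_0=\xi-\nu N$. By \cite{Da},
\[
\nabla T_0=\nu(S-\tau J),\quad d\nu=-\langle(S-\tau J)\,\cdot\,,T_0\rangle,\quad
K=\det S+\tau^2+(\kappa-4\tau^2)\nu^2.
\]
Let $b=2\sqrt{H^2+\tau^2}$. As in Daniel's correspondence, choose a rotation $\mathcal R$ of constant angle with $\mathcal R(H-\tau J)=b/2$, and put $T=\mathcal RT_0$ and $A=\mathcal R(S-\tau J)$. Then $A$ is symmetric with trace $b$, and
\begin{equation}\label{Estr}
\begin{gathered}
|T|^2=1-\nu^2,\qquad\nabla T=\nu A,\qquad\nabla\nu=-AT,\\
K=\det A-(\lambda+b^2)\nu^2.
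\end{gathered}
\end{equation}
At each point, take an orthonormal basis $(e_1,e_2)$ with $T=|T|e_1$, and write $s=Ae_1=s_1e_1+s_2e_2$. Then $\det A=bs_1-|s|^2$. We introduce
\[
G=b\langle AT,T\rangle-\det A=|s|^2-b\nu^2s_1,\qquad
w=\nu^2+|\nabla\nu|^2+\nu^2|A|^2.
\]
Since $|s|^2\le|A|^2=b^2-2bs_1+2|s|^2$, we have
\begin{equation}\label{Ew}
\nu^2+|s|^2\le w\le C(\nu^2+|s|^2),\quad |G|\le Cw,\quad |K|\le C(w+\sqrt w).
\end{equation}

\noindent\textbf{3.} The Jacobi operator is $\Delta-P$, where
\begin{equation}\label{EP}
\begin{split}
P&=|A|^2-(\lambda+b^2)(1-\nu^2)\\
&=-\lambda(1-\nu^2)+b^2\nu^2-2bs_1+2|s|^2.
\end{split}
\end{equation}
Because $\xi$ is Killing, $\Delta\nu=P\nu$. Hence, for $\phi$ Lipschitz with compact support,
\begin{equation}\label{Ecac}
\int_\Sigma\big(|\nabla(\phi\nu)|^2-P\phi^2\nu^2\big)\,d\mu=\int_\Sigma\nu^2|\nabla\phi|^2\,d\mu.
\end{equation}

\noindent\textbf{4.} We use three facts about a complete Riemannian plane, due to Fiala and Hartman \cite{Fi,Ha}; see also \cite{SST}. The inequalities hold in the sense of distributions on $(0,\infty)$. First, the length $L(t)$ of $\partial B(t)$ satisfies
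\begin{equation}\label{Eout}
L'(t)\le2\pi-\int_{B(t)}K\,d\mu,
\end{equation}
with equality if $K\le0$. Second, if $K$ is integrable, then
\begin{equation}\label{Ehart}
\lim_{r\to\infty}\frac{2V(r)}{r^2}=2\pi-\int K\,d\mu.
\end{equation}
Third, let $D$ be a smooth compact disk, and let $\rho$ be the distance to $\partial D$ in $D$. The length $\ell(t)$ of $\{\rho=t\}$ satisfies
\begin{equation}\label{Ein}
\ell'(t)\le\int_{\{\rho>t\}}K\,d\mu.
\end{equation}
Here we have dropped the term $-2\pi\chi(\{\rho>t\})$, which is non-positive because the components of $\{\rho>t\}$ are disks.\smallskip

\noindent\textbf{5.} We need the following case of \cite[Theorem~1.1]{BC}.

\begin{thm}[B\'erard--Castillon]\label{TBC}
Let $M$ be a complete non-compact orientable surface. Assume that $\Delta+K+W\ge0$, where $W$ is locally integrable and has integrable positive part. Then $M$ is conformally a closed surface minus finitely many points, and $V(r)=O(r^2)$.
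\end{thm}

\subsection{Technical lemmas}

\begin{lem}\label{Lid}
Let $\varphi$ be a smooth function of $\nu$, and let $\sigma=\nu+(1-\nu^2)\varphi$. Then
\begin{equation}\label{Eid}
-K=\lambda\nu\sigma+\sigma'G+\dv X,\qquad X=b\nu T+\varphi\,(AT-b\nu^2T).
\end{equation}
\end{lem}

\pf By \eqref{Estr}, $\dv T=b\nu$ and $\dv(\nu T)=b\nu^2-\langle AT,T\rangle$. This gives the case $\varphi=0$,
\begin{equation}\label{Eid0}
-K=\lambda\nu^2+G+b\dv(\nu T).
\end{equation}
Let $Z=AT-b\nu^2T$. Since $\dv(AT)=\Delta\nu=P\nu$, formulas \eqref{Estr} and \eqref{EP} give
\[
\dv Z=P\nu+2b\nu(1-\nu^2)s_1-b^2\nu^3=-\lambda\nu(1-\nu^2)+2\nu G
\]
and $\langle\nabla\nu,Z\rangle=-(1-\nu^2)G$. Therefore $\dv(\varphi Z)=-\lambda\nu(\sigma-\nu)-(\sigma'-1)G$. Combine this with \eqref{Eid0}.\qed

\begin{lem}\label{Lop}
If $\lambda>0$, there are positive constants $a,c,C$, depending only on $\lambda$ and $b$, such that
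\[
\Delta+K+Cw\ge0\qquad\text{and}\qquad\Delta-aK-cw\ge0.
\]
\end{lem}

\pf Let $\psi$ be Lipschitz with compact support. Multiply \eqref{Eid0} by $\psi^2$, integrate by parts and use \eqref{Ew}. We get
\[
-\int K\psi^2\le C\int w\psi^2+2b\int|\nu\psi|\,|\nabla\psi|\le C\int w\psi^2+\int|\nabla\psi|^2,
\]
which is the first assertion.

For the second, let
\[
\beta=\frac{\lambda}{\lambda+b^2},\qquad m=\sqrt{\nu^2+\beta(1-\nu^2)},\qquad
\varphi=\frac{(1-\beta)\nu}{m(1+m)}.
\]
Then $\sigma=\nu/m$, $\sigma'=\beta/m^3$ and $|\nu|\le m\le1$. Since $2G\ge|s|^2-b^2\nu^4$ and $\beta b^2\le\lambda$,
\[
\lambda\nu\sigma+\sigma'G\ge\frac{\nu^2}{m}\Big(\lambda-\frac{\beta b^2}{2}\Big)+\frac\beta2|s|^2
\ge\frac\lambda2\nu^2+\frac\beta2|s|^2\ge cw.
\]
Moreover $|X|\le C\sqrt w$. Thus \eqref{Eid} yields
\[
c\int w\psi^2\le-\int K\psi^2+C\int\sqrt w\,|\psi|\,|\nabla\psi|,
\]
and Young's inequality concludes the proof.\qed\medskip

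The next statement is intrinsic. It is a counterpart of Theorem~\ref{TBC} for a negative coefficient, in which the topology and the area growth are now hypotheses.

\begin{prop}\label{Pneg}
Let $M$ be a complete non-compact orientable surface with finite topology and $\liminf V(r)/r^2<\infty$. If $\Delta-aK-q\ge0$, with $a>0$ and $q\ge0$ continuous, then $q$ is integrable.
\end{prop}

\pf Write $M$ as the union of a compact core and of $k$ annular ends. Cap off each end with a disk, and extend the metric smoothly. This produces complete planes $M_1,\dots,M_k$, whose area functions satisfy $V_j(r)\le V(r+C)+C$. Hence there are arbitrarily large $R$ such that $V_j(3R+1)\le CR^2$ for all $j$. Fix such an $R$.

In $M_j$, take a smooth connected compact domain which contains $B(2R)$ and lies in $B(2R+1)$. Filling in its holes gives a disk $D$ with $\partial D\subset B(2R+1)$. The distance $\rho$ to $\partial D$ satisfies
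\[
\rho\ge R\ \text{ on }B(R),\qquad\{\rho<R\}\subset B(3R+1).
\]
Fix a smooth non-decreasing function $\eta$ with $\eta=0$ near $0$ and $\eta=1$ on $[1,\infty)$. Put $f(t)=\eta^2(t/R)$, and let $\psi_j=\eta(\rho/R)$ on $D$, extended by zero. Testing \eqref{Ein} against $f'\ge0$, and using the co-area formula, we find
\begin{align*}
-\int_DK\psi_j^2\,d\mu&=-\int_0^\infty f'(t)\int_{\{\rho>t\}}K\,d\mu\,dt\\
&\le\int_0^\infty f''\ell\,dt=\int_Df''(\rho)\,d\mu\le\frac{C\,V_j(3R+1)}{R^2}\le C.
\end{align*}
Likewise $\int_D|\nabla\psi_j|^2\,d\mu\le C$.

For $R$ large, $\psi_j=1$ near the cap. The functions $\psi_j$ on the ends and $1$ on the core then define a compactly supported Lipschitz function $\psi$ on $M$, and
\[
\int_Mq\psi^2\,d\mu\le\int_M\big(|\nabla\psi|^2-aK\psi^2\big)\,d\mu\le C.
\]
The constant does not depend on $R$, and $\psi\to1$ as $R\to\infty$. Apply Fatou's lemma.\qed

\section{Proof and optimality of Theorem~\ref{T1}}\label{S3}

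We rescale so that $\kappa=-1$. Then $2|H|<1$.

\subsection{Proof of Theorem~\ref{T1} -- The equivalences and Assertion A}

We show that (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) $\Rightarrow$ (A) and (i).

\subsubsection{Step 1} If (i) holds, Theorem~\ref{TBC} with $W=-K$ gives (ii). If (ii) holds, Lemma~\ref{Lop} and Proposition~\ref{Pneg} show that $w$ is integrable, which gives (iii).

\subsubsection{Step 2} From now on, assume (iii). By \eqref{Ecac}, $\int P\phi^2\nu^2\le\int|\nabla(\phi\nu)|^2$. Since $P\ge|A|^2-C$, the usual cut-off functions show that $\nu^2|A|^2$ is integrable, and so is $w$. By Lemma~\ref{Lop} and Theorem~\ref{TBC}, $\Sigma$ has finite conformal type and $V(r)=O(r^2)$.

We claim that $S$ is bounded. Otherwise, the standard point selection argument gives a divergent sequence of points about which rescaled copies of $\Sigma$ converge smoothly to a non-flat minimal surface in $\R^3$. The integral of $|S|^2$ is scale invariant, and $|S|^2\le C(1+w)$. Hence $\int w\ge c$ over a divergent sequence of small balls, which is impossible.

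It follows that $\Sigma$ is a union of graphs of uniform size over its tangent planes, with uniform bounds on all derivatives. The integrable function $w$ is thus uniformly continuous, and tends to $0$ at infinity.

\subsubsection{Step 3} By \eqref{EP}, $P\le-\lambda/2$ outside a compact set. Since $P$ is bounded and (iii) holds, \eqref{Ecac} extends to bounded Lipschitz functions. Take $\phi=e^{\delta\min(r,R)}$, with $\delta^2=\lambda/4$. The right-hand side is absorbed outside the compact set, so that $\int\phi^2\nu^2\le C$ independently of $R$. Thus $e^{\delta r}\nu\in L^2$. Local elliptic estimates for $\Delta\nu=P\nu$ now give
\begin{equation}\label{Edec}
\sqrt w\le C\big(|\nu|+|\nabla\nu|\big)\le Ce^{-\delta r}.
\end{equation}
By \eqref{Ew}, $|K|\le Ce^{-\delta r}$, and $K$ is integrable because $V(r)=O(r^2)$. This proves (A) and (i).\qed

\subsection{Proof of Theorem~\ref{T1} -- Assertion B}

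Choose a smooth compact core $D$ outside whose interior $|\nu|\le\frac12$. There the frame $e_1=T/|T|$, $e_2=Je_1$ is smooth. Its connection form $\omega=\langle\nabla e_1,e_2\rangle$ satisfies $d\omega=-K\,d\mu$ and $|\omega|\le C|\nu|$. Both $\omega$ and $d\omega$ are integrable, so Stokes' theorem gives $\int_{\Sigma\setminus D}K\,d\mu=\int_{\partial D}\omega$.

Let $m_j\in\mathbb Z$ be the rotation number of the $j$-th component of $\partial D$ with respect to this frame. The total geodesic curvature of $\partial D$ is $\int_{\partial D}\omega+2\pi\sum m_j$. The Gauss--Bonnet formula therefore gives
\[
\int_\Sigma K\,d\mu=2\pi\Big(\chi(\Sigma)-\sum_jm_j\Big).
\]
In the same way, the plane $M_j$ obtained by capping off the $j$-th end has total curvature $2\pi(1-m_j)$. By \eqref{Ehart}, $V_j(r)/r^2\to\pi m_j$. This proves both formulas, and shows that $m_j\ge0$.

Suppose that $m_j=0$. In $M_j$, \eqref{Eout} reads $L'(t)\le\int_{M_j\setminus B(t)}K\,d\mu$, and the right-hand side decays exponentially. Hence $V_j(r)=O(r)$.

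On the other hand, every pointed limit of $\Sigma$ along a divergent sequence, modulo ambient isometries, is a complete surface with $\nu\equiv0$. It covers the vertical cylinder over a curve of curvature $2H$ in $\HH^2$. Since $2|H|<1$, this cylinder is isometric to the Euclidean plane. So, given $R$, all balls of radius $R$ far enough in the end have area at least $3R^2$. Placing disjoint such balls along a ray gives $\liminf V_j(r)/r\ge3R/2$. As $R$ is arbitrary, this is a contradiction.\qed

\subsection{Proof of Theorem~\ref{T1} -- Assertion C}

Since $P\le-\lambda/2$ outside a compact set, the essential spectrum of $\Delta-P$ lies in $[\lambda/2,\infty)$. The index is therefore finite.

We now prove properness. Outside a compact set, $Y=JT_0/|T_0|$ is a unit horizontal field tangent to $\Sigma$. Let $\bar Y=d\Pi(Y)$, and let $D$ denote the connection of $\HH^2$. For a unit tangent vector $Z$,
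\begin{equation}\label{Eframe}
\begin{gathered}
\nabla_ZY=O(\sqrt w),\qquad d\Pi(Z)=\langle Z,Y\rangle\bar Y+O(\sqrt w),\\
D_Z\bar Y=\pm2H\langle Z,Y\rangle\bar Y^\perp+O(\sqrt w).
\end{gathered}
\end{equation}
Indeed, in the adapted frame the left-hand sides are smooth functions of $(\nu,s)$. The formulas hold without error on a vertical cylinder, where $(\nu,s)=0$.

Let $\gamma:[0,R]\to\Sigma$ be a unit speed minimizing geodesic issuing from the base point, whose endpoint is mapped into a fixed compact set. We must bound $R$. Let $\varsigma=\langle\gamma'(R),Y\rangle$. Replacing $Y$ by $-Y$ if needed, we assume $\varsigma\ge0$. By \eqref{Edec} and \eqref{Eframe}, $\langle\gamma'(t),Y\rangle=\varsigma+O(e^{-\delta t})$.

Fix a large $t_0$, independent of $\gamma$. Let $f$ be the hyperbolic cosine of the distance to $\Pi(\gamma(t_0))$ in $\HH^2$, so that $D^2f=f\langle\cdot,\cdot\rangle$ and $|df|\le f$. Along $\gamma$, put $\theta=df(\bar Y)/f$, and let $\alpha=\sqrt{1-2|H|}$. Then $\theta(t_0)=0$ and, by \eqref{Eframe},
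\[
\theta'\ge\varsigma(\alpha^2-\theta^2)-E,\qquad(\log f)'\ge\varsigma\theta-E,\qquad E=Ce^{-\delta t}.
\]
We take $t_0$ so large that $\int_{t_0}^\infty E\le\alpha/5$. The function $\tilde\theta=\theta+\int_{t_0}^tE$ satisfies $\tilde\theta'\ge\varsigma\alpha^2/2$ whenever $|\tilde\theta|\le\alpha/2$. Hence $\theta\ge-\alpha/5$ always, and $\theta\ge\alpha/4$ once $\varsigma(t-t_0)\ge1/\alpha$. It follows that
\[
\log f\ge\frac\alpha4\,\varsigma\,(t-t_0)-C.
\]
Since $f$ is bounded at $t=R$, so is $\varsigma R$. Thus $\Pi\circ\gamma$ has bounded length.

If $R$ is large, then $\varsigma$ is small, and $\langle\gamma',\xi\rangle$ has constant sign and modulus at least $\frac12$ for $t\ge t_0$. In a global trivialization of $\Pi$, the differential of the fiber coordinate differs from $\langle\xi,\cdot\rangle$ by a form pulled back from $\HH^2$. This coordinate therefore changes by at least $R/2-C$ along $\gamma$. So $R$ is bounded.\qed

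\subsection{The assumptions in Theorem~\ref{T1} are needed}

Finite topology cannot be removed from (ii). The saddle towers in $\HH^2\times\R$ \cite{MoR} are vertically periodic minimal surfaces with quadratic intrinsic area growth and infinite total curvature.

The theorem also fails when $\lambda<0$. The universal cover of a rotational unduloid in $\HH^2\times\R$ is a plane with a doubly periodic non-flat metric. It satisfies (ii), but neither (i) nor (iii).

\section{Other proofs}\label{S4}

\subsection{Proof of Theorem~\ref{T2}}

Let again $\kappa=-1$. We use the description of complete graphs given by Manzano and Rodr\'iguez \cite[proof of Theorem~1, Lemma~3 and Remark~4]{MR}. The domain $\Omega$ is bounded by a locally finite, possibly empty, family of disjoint complete curves, its sides. In particular $\Omega$ is simply connected. Along each side the graph tends to $+\infty$ or to $-\infty$, the side has curvature $2H$ or $-2H$ accordingly, and $\Sigma$ is asymptotic to the vertical cylinder over it.

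The Jacobian of $\Pi|_\Sigma$ is $\nu$, so that $|\Omega|=\int_\Sigma\nu\,d\mu$.

\subsubsection{Step 1: area and total curvature} If the conditions of Theorem~\ref{T1} hold, then $\nu$ is integrable by (A) and (B), so $|\Omega|<\infty$. Conversely, assume $|\Omega|<\infty$, so that $\nu\in L^2$. As $\nu>0$, the surface is stable, and $S$ is bounded by \cite{RST}. Then $P$ is bounded, and \eqref{Ecac} gives $\nabla\nu\in L^2$. This is condition (iii).

Hence, if $|\Omega|=\infty$, the total curvature is infinite and $V(r)/r^2\to\infty$. If $|\Omega|<\infty$, apply Lemma~\ref{Lid} with $\varphi=1/(1+\nu)$, that is, $\sigma=1$:
\[
-K=\lambda\nu+\dv\frac{b\nu T-\nabla\nu}{1+\nu}.
\]
The vector field is integrable by \eqref{Edec}, so $\int K\,d\mu=-\lambda|\Omega|$. The value of $\lim V(r)/r^2$ follows from \eqref{Ehart}.

\subsubsection{Step 2: if $|\Omega|<\infty$, there are finitely many sides} A side has curvature less than $1$ in absolute value. At each of its points it thus has two tangent open unit disks which it does not meet. The regions cut off from $\Omega$ by different sides are disjoint. Three disjoint unit disks cannot all meet a very small disk. So there is $\epsilon\in(0,1)$ such that no closed disk of radius $2\epsilon$ meets three sides.

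We claim that every side $\Gamma$ touches a disk of radius $\epsilon$ contained in $\Omega$. If not, each point of $\Gamma$ is within $2\epsilon$ of another side. That side is unique, so by connectedness it is the same side $\Gamma'$ for all points of $\Gamma$. Then $\Gamma$ and $\Gamma'$ have the same endpoints at infinity. They are equidistant and $\Omega$ is the strip between them, which has infinite area. This proves the claim.

By local finiteness, infinitely many sides would now give infinitely many disjoint disks of radius $\epsilon$ in $\Omega$, which is impossible.

\subsubsection{Step 3: conclusion} Assume $|\Omega|<\infty$. Then $\Omega$ contains no half-plane, so consecutive sides share an ideal vertex. In the disk model they are tangent there, since a sector of positive angle has infinite area. They are therefore joined by arbitrarily short cross-cuts near the vertex.

The field $-d\Pi(N)$ on $\Omega$ has norm less than $1$ and divergence $2H$. Its flux across a side is plus or minus the length, according to the boundary value $\pm\infty$. Apply the divergence theorem between two distant cross-cuts near a vertex. As the enclosed area is bounded, the two sides must carry opposite values. Thus $\Sigma$ is an ideal Scherk graph, say with $2n$ sides.

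Truncate $\Omega$ by cross-cuts whose lengths tend to $0$. Let $l_\pm$ be the total remaining length of the sides with value $\pm\infty$. The divergence theorem gives $l_+-l_-\to2H|\Omega|$. The Gauss--Bonnet formula gives $-|\Omega|+2H(l_+-l_-)+2n\pi\to2\pi$. Hence $\lambda|\Omega|=2\pi(n-1)$; compare \cite{MN}.

Conversely, consecutive sides of an ideal Scherk graph have opposite curvatures, so they are tangent at their common vertex. Then $|\Omega|<\infty$.\qed

\subsection{Proof of Theorem~\ref{T3}}

We rescale so that $\tau=\frac12$. Then $b=1$ and $\lambda=0$.

\subsubsection{Step 1: the dual graph, and Assertion A} Identify $\Sigma$ with $\R^2$ by $\Pi$. We write $g_0$, $D$ and $dx=\nu\,d\mu$ for the Euclidean metric, derivative and area element, and $d$ for the distance of $g$. The base point is $0$.

As $\nabla T$ is symmetric, $T=\nabla h$ for some function $h$. Since $T=\pm JT_0$ and $g_0=g-\langle T_0,\cdot\rangle^2$, we have
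\begin{equation}\label{Emet}
g_0=\nu^2g+dh^2,\qquad Dh=T,\qquad|Dh|^2=1-\nu^2.
\end{equation}
The relation $\dv T=\nu$ becomes $\dv_0(Dh/\nu)=1$, that is,
\begin{equation}\label{Ecmc}
\nu^2\tr D^2h+D^2h(Dh,Dh)=\nu^3.
\end{equation}
So $h$ defines an entire spacelike graph of mean curvature $\frac12$ in Minkowski space, the dual graph of \cite{Le}. By the estimate of Cheng and Yau, $h$ is convex; see \cite{CY,Tr} and \cite[Proposition~2.2]{Ma26}. Together with \eqref{Ecmc}, this gives
\begin{equation}\label{Ehess}
D^2h\ge0,\qquad\nu^3\le\tr D^2h\le\nu.
\end{equation}

In the $g_0$-orthonormal basis $(e_1,e_2/\nu)$, the entries of $D^2h$ are
\[
h_{11}=\nu s_1,\qquad h_{12}=s_2,\qquad h_{22}=(\nu^2-s_1)/\nu.
\]
Therefore $\det D^2h=-G$. Also $s_1\le\nu^2$, so that $K=s_1-|s|^2-\nu^2\le0$. Introduce the positive measure $\m=\tr D^2h\,dx=\dv(\nu T)\,d\mu$. Then \eqref{Eid0} reads
\[
-K\,d\mu=\m-\frac{\det D^2h}{\sqrt{1-|Dh|^2}}\,dx.
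\]
By convexity, $Dh$ is injective on $\{\det D^2h>0\}$. So the last term has total mass at most $\int_{|v|<1}(1-|v|^2)^{-1/2}dv=2\pi$. Equality holds in \eqref{Eout}, and we obtain
\begin{equation}\label{Emass}
\m(B(r))\le L'(r)=2\pi+\int_{B(r)}|K|\,d\mu\le\m(B(r))+2\pi.
\end{equation}

Let $\cC$ be the closure of $Dh(\R^2)$. It is a compact convex subset of the closed unit disk, and a quarter turn takes it to the set in the statement. It is not a point, by \eqref{Ehess}. Hence its perimeter $p$ lies in $(0,2\pi]$.

The support function $h_\infty$ of $\cC$ is the locally uniform limit of $h_R=h(R\,\cdot)/R$ as $R\to\infty$, and $\int_{S^1}h_\infty=p$ by Cauchy's formula. Since $g_0\le g$,
\[
\m(B(r))\le\m(\{|x|<r\})=\int_{|x|=r}\Big\langle Dh,\frac xr\Big\rangle\le pr.
\]
Integrating \eqref{Emass} twice gives Assertion~A. By \eqref{Emass} again, Assertion~B reduces to
\begin{equation}\label{Egoal}
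\liminf_{R\to\infty}\m(B(R))/R\ge p.
\end{equation}

\subsubsection{Step 2: the faces of $\cC$} Fix a unit vector $u$, and use Cartesian coordinates $(y,z)$ with $\partial_y=u$. Let $F=\{v\in\cC:\langle v,u\rangle=h_\infty(u)\}$.

\begin{lem}\label{Lface}
Let $|x_j|\to\infty$ and $x_j/|x_j|\to u$. Then the distance from $Dh$ to $F$ tends to $0$, uniformly on the unit disks centered at the $x_j$. If moreover $\inf_j\nu(x_j)>0$, then $Dh_y(x_j)\to0$, $\liminf h_{zz}(x_j)>0$, and $F$ is not a point.
\end{lem}

\pf By convexity, $\langle Dh(x),x\rangle\ge h(x)-h(0)$. Dividing by $|x|$, we see that $h_y\to h_\infty(u)$ uniformly on these disks. This is the first assertion.

By \eqref{Ehess}, $Dh$ is $1$-Lipschitz. If $\inf_j\nu(x_j)>0$, equation \eqref{Ecmc} is thus uniformly elliptic, with Lipschitz coefficients, on disks of a fixed small radius about the $x_j$. Schauder estimates bound $D^3h$ on smaller disks, and interpolation gives $Dh_y(x_j)\to0$. Then \eqref{Ehess} gives $\liminf h_{zz}(x_j)>0$. If $F$ were a point, the same interpolation would give $h_{zz}(x_j)\to0$.\qed\medskip

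It follows that the exposed points of $\cC$ lie on the unit circle. So $\cC$ is the convex hull of $\Lambda=\cC\cap S^1$, as is known from \cite{Tr,CT}. Each arc of $S^1\setminus\Lambda$ determines an edge of $\cC$. Call $2a_i$ its length, and $u_i\notin\Lambda$ its outer normal. (A segment has two edges.)

In polar coordinates $(\rho,u)$, the distributional trace of $D^2h_\infty$ is $d\rho\otimes\mathcal S$, where $\mathcal S$ is the length measure of $\cC$ on $S^1$. Outside $\Lambda$, the measure $\mathcal S$ consists of atoms of mass $2a_i$ at the points $u_i$. Thus
\begin{equation}\label{Ep}
p=\mathcal S(\Lambda)+\sum_i2a_i.
\end{equation}
We show that $B(R)$ captures each of these contributions.

\subsubsection{Step 3: the edges} Let $u=u_i$ and $a=a_i$. Then $F=\{h_\infty(u)\}\times[-a,a]$ and $h_\infty(u)^2+a^2=1$. Fix $a'\in(0,a)$, and let
\[
I_y=\{(y,z):|h_z(y,z)|\le a'\}.
\]
As $y\to+\infty$, the convex functions $\zeta\mapsto h(y,y\zeta)/y$ converge to $h_\infty(1,\zeta)$, whose one-sided derivatives at $0$ are $\pm a$. Hence, for large $y$, the set $I_y$ is a compact segment on which $z=o(y)$, and along which $h_z$ increases from $-a'$ to $a'$.

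On $I_y$ we have $\nu^2\ge a^2-a'^2-o(1)$. By Lemma~\ref{Lface}, $h_{zz}\ge c$ and $h_{yz}=o(1)$, uniformly on $I_y$. So $I_y$ has bounded Euclidean length. Since $g\le g_0/\nu^2$, it also has bounded $g$-length.

The equation $h_z=0$ defines a curve $y\mapsto(y,z(y))\in I_y$, with $z'=-h_{yz}/h_{zz}\to0$. By \eqref{Emet}, the square of its $g$-speed is
\[
\frac{1+z'^2-h_y^2}{1-h_y^2},
\]
which tends to $1$. Therefore $d(0,x)\le y+o(y)$ for all $x\in I_y$. Given $\epsilon>0$, for $R$ large the set $E_i(R)=\bigcup_{\epsilon R\le y\le(1-\epsilon)R}I_y$ lies in $B(R)$, and
\begin{equation}\label{Eedge}
\m(E_i(R))\ge\int_{E_i(R)}h_{zz}\,dx=2a'(1-2\epsilon)R.
\end{equation}

\subsubsection{Step 4: the set $\Lambda$} If $\cC$ is a segment, then $\mathcal S(\Lambda)=0$ and this step is not needed. Otherwise, fix $v$ in the interior of $\cC$. We first show that
\begin{equation}\label{Ecrude}
d(0,x)\le C(1+|x|).
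\end{equation}
The convex function $f=h-\langle v,\cdot\rangle$ tends to $+\infty$, so $|Dh-v|\ge c$ outside a compact set. By \eqref{Emet},
\[
|\nabla f|_g^2=(1-|Dh|^2)\,|Dh-v|^2+\langle Dh,Dh-v\rangle^2.
\]
As $|v|<1$, the right-hand side is a continuous function of $Dh$ on the closed unit disk, which vanishes only at $v$. Hence $|\nabla f|_g\ge c$ outside a compact set. The descending $g$-gradient line of $f$ from $x$ reaches this set within length $(f(x)-\min f)/c$. This proves \eqref{Ecrude}.

Next, let $R_j\to\infty$ and $x_j/R_j\to\rho u$, with $u\in\Lambda$ and $\rho\ge0$. We claim that
\begin{equation}\label{Esharp}
d(0,x_j)\le\rho R_j+o(R_j).
\end{equation}
Let $\gamma_j$ solve $\gamma_j'=-Dh_{R_j}(\gamma_j)$ on $[0,\rho]$, with $\gamma_j(0)=x_j/R_j$, and let $\gamma(t)=(\rho-t)u$. The vector $u$ is a subgradient of $h_\infty$ at each $\gamma(t)$. By convexity,
\[
\tfrac12\big(|\gamma_j-\gamma|^2\big)'\le h_{R_j}(\gamma)-h_{R_j}(\gamma_j)+h_\infty(\gamma_j)-h_\infty(\gamma),
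\]
and the right-hand side tends to $0$ uniformly. So $\gamma_j(\rho)\to0$. The curve $R_j\gamma_j$ is traced by the flow of $-T$ in time $\rho R_j$, so its $g$-length is at most $\rho R_j$. Applying \eqref{Ecrude} to its endpoint gives \eqref{Esharp}.

Consider the compact set $Q=\{\rho u:u\in\Lambda,\ 0\le\rho\le1-\epsilon\}$. By \eqref{Esharp}, every small enough open neighborhood $U$ of $Q$ satisfies $RU\subset B(R)$ for all large $R$. The measures $\tr D^2h_R\,dx$ converge weakly to $d\rho\otimes\mathcal S$. Hence
\begin{equation}\label{Earc}
\liminf_{R\to\infty}\m(RU)/R\ge(1-\epsilon)\,\mathcal S(\Lambda).
\end{equation}

\subsubsection{Conclusion} Fix finitely many edges. Since $u_i\notin\Lambda$, the sets $E_i(R)$ and $RU$ are pairwise disjoint when $U$ is small and $R$ is large. Add \eqref{Eedge} and \eqref{Earc}. Then let each $a'$ tend to $a_i$, let $\epsilon$ tend to $0$, and exhaust the edges. By \eqref{Ep}, we obtain \eqref{Egoal}.\qed

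\end{document}
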